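\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\acl{\operatorname{acl}}
\def\dcl{\operatorname{dcl}}
\def\cl{\operatorname{cl}}
\def\tp{\operatorname{tp}}
\def\Aut{\operatorname{Aut}}
\def\M{\mathbb M}
\def\cK{\mathcal K}
\newcommand{\seq}{\subseteq}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\gen}[1]{\langle #1\rangle}
\def\Ind{\setbox0=\hbox{$x$}\kern\wd0\hbox to 0pt{\hss$\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$\smile$\hss}\kern\wd0}
\def\Notind{\setbox0=\hbox{$x$}\kern\wd0\hbox to 0pt{\mathchardef
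\nn=12854\hss$\nn$\kern1.4\wd0\hss}\hbox to
0pt{\hss$\mid$\hss}\lower.9\ht0 \hbox to 0pt{\hss$\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}
\def\nind{\mathop{\mathpalette\Notind{}}\nolimits}
\newcommand{\trt}[1]{\ind^{\!\!\textnormal{#1}}}
\newcommand{\ntrt}[1]{\nind^{\!\!\textnormal{#1}}}
\renewcommand\emptyset{\varnothing}

\title{The laws of forking and dividing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all universal statements about forking and algebraic closure that are true in every first-order theory. They are exactly the consequences of six familiar axioms. In fact, every ternary relation on a semilattice satisfying these axioms is realized by forking in one fixed $\NSOP_1$ theory. After adding the existence axiom, the same holds for dividing of types over algebraically closed sets, and here the theory of a generic binary function suffices. We also prove two laws that do not follow from the usual ones. The first concerns dividing of types over arbitrary sets, and the second upgrades nondividing to nonforking in any theory. Finally, we show that the laws of forking in stable theories, and in simple theories, are undecidable.
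\end{abstract}

\maketitle

\section{Introduction}

Conant and Kruckman \cite{CK} discovered that a property of dividing which had long been treated as folklore is false. They gave three counterexamples, and then checked a number of neighboring properties one at a time. This paper concerns the general problem behind their work: which properties of forking and dividing are actually true?

To make this precise, let $T$ be a complete theory with monster model $\M$. Write $A\trt{f}_C B$ if $\tp(A/BC)$ does not fork over $C$, and $A\trt{d}_C B$ if it does not divide over $C$. The false claim was that $A\trt{d}_C B$ implies $A\trt{d}_C\acl(BC)$. Following \cite{CK}, we abbreviate the latter condition by $A\trt{da}_C B$.

A \textbf{law} is a Boolean combination of expressions $A\ind_C B$ and $A\seq\acl(B)$, where $A,B,C$ are finite nonempty unions of variables. It \textbf{holds} for a ternary relation in $T$ if it is true whenever the variables are replaced by small subsets of $\M$. Symmetry, transitivity, base monotonicity, existence, and the claim refuted in \cite{CK} are all laws in this sense. Our main result identifies the true ones.

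\begin{theorem}\label{thm:main}
There is an $\NSOP_1$ theory $T^*$ such that the following are equivalent for any law $\Lambda$.
\begin{enumerate}[$(i)$]
\item $\Lambda$ holds for $\trt{f}$ in every theory.
\item $\Lambda$ holds for $\trt{f}$ in $T^*$.
\item $\Lambda$ follows from the six axioms of Definition \ref{def:axioms}.
\end{enumerate}
The same is true with $\trt{da}$ in place of $\trt{f}$, provided that existence is added to the axioms and $T^*$ is replaced by the theory $T_f$ of a generic binary function.
\end{theorem}

So any proposed law of $\trt{f}$ or $\trt{da}$ can be decided by a finite computation, and if it is false then there is an $\NSOP_1$ counterexample. Recall also that simplicity is characterized by a single law of forking, namely symmetry \cite{Kim}. By Theorem \ref{thm:main}, no law of forking separates $\NSOP_1$ theories from arbitrary ones.

One might now expect the familiar axioms to account for everything. We show that this expectation fails in three directions.

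\begin{enumerate}[$(1)$]
\item In Section \ref{sec:d}, we prove a law of $\trt{d}$ that does not follow from the properties recorded in \cite{CK}. It recovers part of the implication from dividing independence to M-independence, which was refuted there.
\item In Section \ref{sec:fd}, we prove a law relating $\trt{f}$ and $\trt{d}$ that does not follow from the laws of the two relations taken separately. It gives a condition under which a nondividing type does not fork, with no assumption on the theory.
\item In Section \ref{sec:tame}, we turn to tame theories. Forking obeys an additional law in NIP theories. In stable theories, and in simple theories, the set of true laws is undecidable, so no finite list of them is complete.
\end{enumerate}

We do not obtain a complete list of laws for $\trt{d}$, or for $\trt{f}$ and $\trt{d}$ together (see Question \ref{Q}).

The axioms in Theorem \ref{thm:main} are those of Adler \cite{Ad}. We rely on the description of forking in $T_f$ by Kruckman and Ramsey \cite{KR}, and $T^*$ is a variant of their generic expansions, applied to Mutchnik's $\NSOP_1$ theory without the existence axiom \cite{Mu}. Implication problems for model-theoretic independence were considered by Paolini and V\"a\"an\"anen \cite{PV} and by Hyttinen and Paolini \cite{HP}. The analogous problems for databases and for random variables are known to be undecidable \cite{He,KY,Li}. Our undecidability proof adapts to forking the use of Dowling geometries by K\"uhne and Yashfe \cite{KY}, and the use of Desargues' theorem by Yashfe \cite{Ya}.

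The paper is organized as follows. Section \ref{sec:prelim} contains the axioms and two elementary lemmas. In Section \ref{sec:rep}, we show that every model of the axioms, finite or infinite, is realized by forking, and we deduce Theorem \ref{thm:main}. Sections \ref{sec:new} and \ref{sec:tame} contain the results just listed, and do not depend on the construction of $T^*$.

\section{Independence and Free Completions}\label{sec:prelim}

\subsection{Preliminaries}

We write joins in a semilattice by juxtaposition.

\begin{definition}\label{def:axioms}
An \textbf{independence semilattice} is a join-semilattice $L$ with a ternary relation $\ind$ satisfying the following axioms.
\begin{enumerate}[$(1)$]
\item \textit{(monotonicity)} If $a\ind_c b$, $a'\leq a$, and $b'\leq b$, then $a'\ind_c b'$.
\item \textit{(normality)} If $a\ind_c b$ then $ac\ind_c bc$.
\item \textit{(base monotonicity)} If $a\ind_c b$ and $d\leq b$, then $a\ind_{cd}b$.
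\item \textit{(left transitivity)} If $a\ind_c b$ and $a'\ind_{ac}b$, then $aa'\ind_c b$.
\item \textit{(anti-reflexivity)} If $a\ind_c a$ then $a\leq c$.
\item \textit{(left existence)} $c\ind_c b$.
\end{enumerate}
We say $L$ has \textbf{existence} if moreover $a\ind_c c$ for all $a,c$.
\end{definition}

A law is read in $L$ by interpreting union as join and $A\seq\acl(B)$ as $A\leq B$. It \emph{follows from the axioms} if it holds in every independence semilattice.

\begin{fact}\label{fact:sound}
In any theory, the small algebraically closed sets form an independence semilattice under $\trt{f}$, and an independence semilattice with existence under $\trt{da}$. Neither relation is affected by replacing a set with its algebraic closure.
\end{fact}

See \cite[Section 5]{Ad} for the axioms, and \cite[Sections 2.2 and 2.4]{CK} for the statements about algebraic closure. We will also use the standard fact that $A\trt{f}_C B$ holds if and only if, for every $B'\supseteq B$, there is $A'\equiv_{BC}A$ with $A'\trt{d}_C B'$.

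Recall that $A\trt{a}_C B$ means $\acl(AC)\cap\acl(BC)=\acl(C)$, and that $\trt{d}$ implies $\trt{a}$ (see \cite[Section 2.3]{CK}). We write $A\trt{M}_C B$ if $A\trt{a}_D B$ whenever $C\seq D\seq\acl(BC)$, and $A\trt{m}_C B$ if this holds whenever $C\seq D\seq BC$.

The next lemma is the main way in which the axioms enter our construction.

\begin{lemma}\label{lem:abstract}
In an independence semilattice, suppose $a\ind_c b$ and $c\leq e\leq b$.
\begin{enumerate}[$(a)$]
\item If $t\leq ae$ and $t\leq b$, then $t\leq e$.
\item If $p\leq q\leq b$ and $e\ind_p q$, then $ae\ind_p q$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $(a)$, base monotonicity and normality give $ae\ind_e b$. So $t\ind_e t$, and hence $t\leq e$. For $(b)$, base monotonicity and monotonicity give $a\ind_{ep}q$. Now apply left transitivity.
\end{proof}

\subsection{Free completions}

Let $H$ be a set with a partial binary operation $f$. A subset of $H$ is \emph{closed} if it is closed under all defined values of $f$, and $\cl$ denotes the corresponding closure operator. The \emph{free completion} $\widehat H$ is obtained by adding a new element for each undefined value, and repeating this $\omega$ times. Thus each $t\in\widehat H\setminus H$ equals $f(t_1,t_2)$ for a unique pair $(t_1,t_2)$, and $t_1,t_2$ appear at earlier stages than $t$. Moreover, a value of $f$ lies in $H$ only if it was already defined in $H$. We write $\gen{S}$ for the substructure generated by $S$.

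\begin{lemma}\label{lem:free}$~$
\begin{enumerate}[$(a)$]
\item If $S\seq\widehat H$ then $\gen S\cap H=\cl(S\cap H)$, and $t_1,t_2\in\gen S$ for all $t\in\gen S\setminus(S\cup H)$.
\item Let $A,B\seq H$ be closed, let $R$ be a subalgebra of $\gen B$, and set $K=R\cap H$. If $\cl(A\cup K)\cap B=K$, then $\gen{AR}\cap\gen B=R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part $(a)$ follows by induction on terms over $S$. For $(b)$, we show $t\in R$ for all $t\in\gen{AR}\cap\gen B$, by induction on the stage of $t$. If $t\in H$ then $t\in\cl(A\cup K)\cap B=K$ by $(a)$. If $t\notin H\cup R$ then $t_1,t_2\in\gen{AR}\cap\gen B$ by $(a)$. So $t_1,t_2\in R$, and hence $t\in R$.
\end{proof}

Let $T_f$ be the model completion of the empty theory in the language $\{f\}$.

\begin{fact}[{\cite[Section 3]{KR}}; see also {\cite[Sections 3.2 and 5.1]{CK}}]\label{fact:Tf}
$T_f$ is $\NSOP_1$ and has quantifier elimination. In $T_f$, we have $\acl(S)=\gen S$ and $\trt{f}=\trt{da}=\trt{d}=\trt{M}$.
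\end{fact}

\section{The Representation Theorem}\label{sec:rep}

\begin{definition}
A \textbf{representation} of an independence semilattice $L$ in $T$ is a family $(A_s)_{s\in L}$ of subsets of $\M$ such that, for all $a,b,c\in L$, we have $\acl(A_{ab})=\acl(A_aA_b)$ and
\[
a\ind_c b~\Leftrightarrow~ A_a\trt{f}_{A_c}A_b.
\]
\end{definition}

A representation also preserves and reflects the order, since $a\leq c$ is equivalent to $a\ind_c a$ on both sides. By normality and monotonicity, it is enough to check the displayed equivalence when $c\leq a$ and $c\leq b$.

\subsection{A partial algebra}\label{sec:H}

Fix an independence semilattice $L$, and a set $M$ of size at least $|L|+\aleph_0$ with a total binary operation $f$. Let $P=\{(p,q)\in L^2:p\leq q\}$. For $\gamma=(p,q)\in P$, set
\[
U_\gamma=\{s\in L: s\nind_p q\}.
\]
This set is upward closed, and $p\notin U_\gamma$. The idea is to add, for each $\gamma$, one equation that can be solved using any member of $U_\gamma$. Lemma \ref{lem:abstract} will ensure that these equations create no unwanted dependence.

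Choose distinct elements $m_t$ ($t\in L$) and $m_\gamma$ ($\gamma\in P$) of $M$. Let $H$ consist of $M$ together with distinct new elements $[s]$ ($s\in L$) and $w_\gamma,z_\gamma$ ($\gamma\in P$). Extend $f$ to a partial operation on $H$ by
\begin{align*}
f([s],[t])&=[st], & f(m_t,[s])&=[t]\quad\text{if }t\leq s,\\
f(m_\gamma,[q])&=w_\gamma\quad\text{if }\gamma=(p,q), & f([s],w_\gamma)&=z_\gamma\quad\text{if }s\in U_\gamma.
\end{align*}
Set $H_s=\cl(M\cup\{[s]\})$. Then $H_{st}=\cl(H_s\cup H_t)$, and for $\gamma=(p,q)$ we have
\[
[t]\in H_s\Leftrightarrow t\leq s,\qquad w_\gamma\in H_s\Leftrightarrow q\leq s,\qquad z_\gamma\in H_s\Leftrightarrow (q\leq s\text{ and }s\in U_\gamma).
\]

\begin{lemma}\label{lem:H}
Fix $a,b,c\in L$ with $c\leq a$ and $c\leq b$.
\begin{enumerate}[$(a)$]
\item Suppose $a\ind_c b$. Let $K$ be closed with $H_c\seq K\seq H_b$, and set $K'=\cl(H_a\cup K)$. Then $K'\cap H_b=K$. Moreover, if $w_\gamma\in K$ and $z_\gamma\in K'$, then $z_\gamma\in K$.
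\item Suppose $a\nind_c b$, and set $\gamma=(c,b)$. Then $K=H_c\cup\{w_\gamma\}$ is a closed subset of $H_b$, and $f([a],w_\gamma)=z_\gamma\notin K$. If $L$ has existence, then $z_\gamma\in H_b$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(a)$ The set $I=\{e:[e]\in K\}$ is an ideal of $L$, which contains $c$ and is bounded by $b$. Let $J$ be the ideal generated by $I$ and $a$. So $t\in J$ if and only if $t\leq ae$ for some $e\in I$ with $c\leq e$. From the definition of $f$, we see that $K'$ consists of $K$, the elements $[t]$ with $t\in J$, the elements $w_{(p,q)}$ with $q\in J$, and those $z_\gamma$ for which $w_\gamma\in K'$ and $J\cap U_\gamma\neq\emptyset$.

By Lemma \ref{lem:abstract}$(a)$, any $t\in J$ with $t\leq b$ lies in $I$. So every element of $K'\cap H_b$ of the form $[t]$ or $w_\gamma$ lies in $K$.

Now fix $\gamma=(p,q)$ with $q\leq b$, and suppose toward a contradiction that $z_\gamma\in K'\setminus K$. Then $w_\gamma\in K'\cap H_b$, so $w_\gamma\in K$. Also $ae\in U_\gamma$ for some $e\in I$ with $c\leq e$. By Lemma \ref{lem:abstract}$(b)$, we have $e\in U_\gamma$. Thus $z_\gamma=f([e],w_\gamma)\in K$, a contradiction. This proves both claims, since each of $z_\gamma\in H_b$ and $w_\gamma\in K$ implies $q\leq b$.

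$(b)$ We have $a\in U_\gamma$, while no $s\leq c$ is in $U_\gamma$. This gives the first sentence. If $L$ has existence then $b\not\leq c$, since otherwise $a\ind_c b$. So $b\in U_\gamma$ by anti-reflexivity, and hence $z_\gamma\in H_b$.
\end{proof}

\subsection{The generic binary function}

\begin{theorem}\label{thm:Tf}
Every independence semilattice with existence has a representation in $T_f$.
\end{theorem}
\begin{proof}
Build $H$ from a sufficiently large $M\models T_f$, embed $\widehat H$ in $\M$ over $M$, and set $A_s=\gen{H_s}$. Fix $c\leq a$ and $c\leq b$. By Fact \ref{fact:Tf}, $A_a\trt{f}_{A_c}A_b$ holds if and only if $\gen{A_aR}\cap A_b=R$ for all subalgebras $R$ with $A_c\seq R\seq A_b$. If $a\ind_c b$, then this follows from Lemmas \ref{lem:H}$(a)$ and \ref{lem:free}$(b)$. If $a\nind_c b$, then it fails for $R=\gen K$, where $K$ is as in Lemma \ref{lem:H}$(b)$, because $z_\gamma\in(\gen{A_aR}\cap A_b)\setminus R$.
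\end{proof}

\subsection{A theory with generic fibers}\label{sec:Tstar}

Without existence, the element $z_\gamma$ in Lemma \ref{lem:H}$(b)$ need not lie in $H_b$. We will therefore make it fork over $w_\gamma$ for a different reason, by attaching to $w_\gamma$ a structure in which existence fails.

By \cite{Mu}, there is an $\NSOP_1$ theory in which some type forks over its own domain. By left transitivity, we may take this to be a $1$-type. Name its domain, adjoin one isolated point named by a constant $*$, and Morleyize. This gives a complete $\NSOP_1$ theory $T_0$ with quantifier elimination, in a language that is relational apart from $*$, and a type $p_0(y)\in S_1(\emptyset)$ that forks over $\emptyset$.

Consider structures $A$ with two sorts $V$ and $W$, functions
\[
f\colon V^2\to V,\qquad g\colon V^2\to W,\qquad \pi\colon W\to V,\qquad o\colon V\to W,
\]
and the relation symbols of $T_0$ on $W$. For $w\in V(A)$, let $A_w=\pi^{-1}(w)$ be the \emph{fiber} over $w$. Let $\cK$ be the class of those $A$ such that relations hold only within fibers, $o(w)$ and $g(w,x)$ lie in $A_w$, and each $A_w$ is a substructure of a model of $T_0$ when $*$ is interpreted as $o(w)$.

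Suppose we are given a partial operation $f$ on a set, a fiber over each point, and a partial function $g$ taking values in the appropriate fibers. We \emph{complete} these data to a member of $\cK$ by taking the free completion of $f$, giving each new point $w$ the fiber $\{o(w)\}$, and setting $g(w,x)=o(w)$ wherever $g$ was undefined.

The theory $T^*$ consists of the axioms for $\cK$, axioms saying that every fiber is a model of $T_0$, and the following scheme. Let $Z$ be a set of variables $v_1,\ldots,v_n,x_1,\ldots,x_m$ of sort $V$. Let $F\colon Z^2\setminus\{v_1,\ldots,v_n\}^2\to Z$ be any function. For $j\leq m$, let $\theta_j((y_u)_{u\in Z})$ be a formula consistent with $T_0$. The corresponding axiom says that for all distinct $v_i$, and all $y_{ij}$ in the fiber over $v_i$, there are $x_j$ such that:
\begin{enumerate}[$(i)$]
\item the members of $Z$ are distinct, and $f$ extends $F$;
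\item $g(v_i,x_j)=y_{ij}$ for all $i,j$;
\item $\theta_j((g(x_j,u))_{u\in Z})$ holds in the fiber over $x_j$, for all $j$.
\end{enumerate}

\begin{lemma}\label{lem:QE}
$T^*$ is complete and has quantifier elimination, and every member of $\cK$ embeds in a model of $T^*$.
\end{lemma}
\begin{proof}
Any instance of the scheme can be witnessed by adding the $x_j$ as new points. So the last claim follows by a chain argument.

For the rest, suppose $A\seq B\in\cK$ and $A\seq N\models T^*$, where $N$ is $|B|^+$-saturated and $A$ may be empty. It suffices to embed $B$ in $N$ over $A$. For each $w\in V(A)$, quantifier elimination in $T_0$ gives an embedding of $B_w$ in $N_w$ over $A_w$. The union of $A$ and these fibers is a substructure of $B$, so we may assume $B_w=A_w$ for all $w\in V(A)$.

Consider a finite part of the diagram of $B$ over $A$, in which all subterms are named. It mentions finitely many $v_i\in V(A)$ and $x_j\in V(B)\setminus V(A)$, and its other new elements lie in the fibers over the $x_j$. Extend the specified values of $f$ arbitrarily to a function $F$. Let $\theta_j$ express the conditions on the fiber over $x_j$, with the remaining elements of that fiber quantified existentially. The corresponding axiom shows that this part of the diagram is realized in $N$. We conclude by saturation.
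\end{proof}

We now work in a monster model $\M$ of $T^*$. The next lemma will be used both for $\NSOP_1$ and for nondividing.

\begin{lemma}\label{lem:glue}
Work in $\cK$. Suppose $R\seq A$, and for $i\in I$ suppose $R\seq B_i\seq Q$ and $A\cup B_i\seq N_i$. Assume:
\begin{enumerate}[$(i)$]
\item $V(B_i)\cap V(B_j)=V(R)$ in $Q$ for $i\neq j$, and $V(A)\cap V(B_i)=V(R)$ in $N_i$.
\item For each $w\in V(R)$, there are embeddings of the fibers $(N_i)_w$ in a model of $T_0$ containing $Q_w$, which fix $(B_i)_w$ and agree on $A_w$.
\end{enumerate}
Then there are $N\supseteq Q$ in $\cK$ and embeddings $N_i\to N$, which fix $B_i$ and agree on $A$.
\end{lemma}
\begin{proof}
By $(i)$, we can arrange that $V(N_i)\cap V(Q)=V(B_i)$, and $V(N_i)\cap V(N_j)=V(A)$ for $i\neq j$. The operations $f$ then combine to a partial operation on the union of these sets.

Next we choose the fiber over each point $w$ of the union. If $w\in V(R)$, use $(ii)$. If $w\in V(A)\setminus V(R)$, amalgamate the fibers $(N_i)_w$ over $A_w$. If $w\in V(B_i)\setminus V(R)$, amalgamate $Q_w$ and $(N_i)_w$ over $(B_i)_w$. Any other $w$ lies in only one of the structures, and keeps its fiber.

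A pair of points lying in two of the structures lies in $A$ or in some $B_i$. So the functions $g$ are compatible. Now complete.
\end{proof}

\begin{proposition}
$T^*$ is $\NSOP_1$.
\end{proposition}
\begin{proof}
Write $a\trt{u}_M b$ if $\tp(a/Mb)$ is finitely satisfiable in $M$. By \cite[Theorem 5.1]{CR}, a theory is $\NSOP_1$ if and only if the following holds. Whenever $M$ is a model, $a_0b_0\equiv_M a_1b_1$, $b_1\trt{u}_M b_0$, and $b_i\trt{u}_M a_i$ for $i<2$, there is $a$ with $ab_0\equiv_M ab_1\equiv_M a_0b_0$. By compactness, the tuples here may be infinite.

Given such tuples in $T^*$, set $R=M$, $B_i=\gen{Mb_i}$, $Q=\gen{B_0B_1}$, and $N_i=\gen{Ma_ib_i}$. Identify $\gen{Ma_0}$ and $\gen{Ma_1}$ with a single structure $A$. Finite satisfiability passes to generated substructures, which gives condition $(i)$ of Lemma \ref{lem:glue}. For $w\in V(M)$, the fibers of $\gen{Ma_i}$ and $B_i$ over $w$ satisfy the hypotheses of the criterion in $T_0$, over the model $M_w$. Since $T_0$ is $\NSOP_1$, we obtain condition $(ii)$. Embed the resulting structure $N$ in $\M$ over $Q$. By quantifier elimination, the image of $a_0$ is as required.
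\end{proof}

Given substructures $A,B,C$ of $\M$ with $C\seq A\cap B$, write $A\ind^{\!\!*}_C B$ if, for every substructure $R$ with $C\seq R\seq B$,
\[
V(\gen{AR})\cap V(B)=V(R)\qquad\text{and}\qquad \gen{AR}_w=R_w\text{ for all }w\in V(R).
\]

\begin{lemma}\label{lem:star}
If $A\ind^{\!\!*}_C B$ then $A\trt{f}_C B$.
\end{lemma}
\begin{proof}
We first show $A\trt{d}_C B$. Let $(B_i)_{i<\omega}$ be a $C$-indiscernible sequence with $B_0=B$, and let $R$ be the substructure formed by its constant coordinates. Then $B_i\cap B_j=R$ for $i\neq j$. Let $N_i$ be a copy of $\gen{AB}$ over $\gen{AR}$ in which $B$ is replaced by $B_i$, and let $Q$ be generated by the $B_i$. Apply Lemma \ref{lem:glue} with $\gen{AR}$ in place of $A$. Condition $(ii)$ reduces to amalgamation in $T_0$, since $\gen{AR}_w=R_w$. By quantifier elimination, we obtain $A'$ with $A'B_i\equiv AB$ for all $i$, as desired.

It now suffices to fix a substructure $B'\supseteq B$ and find a copy of $A$ over $B$ such that $A\ind^{\!\!*}_C B'$. Set $N=\gen{AB}$. Taking $R=B$ in the hypothesis shows that $N_w=B_w$ for $w\in V(B)$. Form the disjoint union of $N$ and $B'$ over $B$, complete it, and embed the result in $\M$ over $B'$.

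Fix $C\seq R'\seq B'$, and set $R=R'\cap B$. The set $X=V(\gen{AR})\cup V(R')$ meets $V(N)$ in $V(\gen{AR})$, and it meets $V(B')$ in $V(R')$. So $X$ is closed in the partial algebra $V(N)\cup V(B')$. By Lemma \ref{lem:free}$(a)$, the intersection of $V(\gen{AR'})$ with this partial algebra is $X$. In particular, $V(\gen{AR'})\cap V(B')=V(R')$.

Finally, fix $w\in V(R')$. If $w\in V(A)$, then $w\in V(C)$ and $A_w=C_w$. So an element of $\gen{AR'}_w\setminus R'_w$ would have the form $g(w,x)\neq o(w)$ with $x\in V(\gen{AR'})$. Then $w$ and $x$ both lie in $B'$ or both lie in $N$. In the first case, $x\in V(R')$. In the second, $w\in V(R)$ and $x\in V(\gen{AR})$, so $g(w,x)\in R_w$. Either way $g(w,x)\in R'$.
\end{proof}

\begin{theorem}\label{thm:Tstar}
Every independence semilattice has a representation in $T^*$.
\end{theorem}
\begin{proof}
Fix a sufficiently large $M\models T^*$, and build $H$ from $V(M)$ as in Section \ref{sec:H}. Keep the fibers and the function $g$ of $M$. Give $w_\gamma$ the fiber $\{o(w_\gamma),y_\gamma\}$, where $y_\gamma$ realizes $p_0$, and set $g(w_\gamma,z_\gamma)=y_\gamma$. Give every other new point the trivial fiber. Complete these data, embed the result in $\M$ over $M$, and set $A_s=\gen{M,[s]}$. Then $V(A_s)$ is the subalgebra of $\widehat H$ generated by $H_s$. Fix $c\leq a$ and $c\leq b$.

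Suppose $a\ind_c b$. We show $A_a\ind^{\!\!*}_{A_c}A_b$, which suffices by Lemma \ref{lem:star}. Fix $A_c\seq R\seq A_b$, and set $K=V(R)\cap H$. The condition on $V$ follows from Lemmas \ref{lem:H}$(a)$ and \ref{lem:free}$(b)$. Now suppose $w\in V(R)$ and $y\in\gen{A_aR}_w\setminus R_w$. The only possibility is that $w=w_\gamma$, $y=y_\gamma$, and $z_\gamma\in V(\gen{A_aR})\cap H=\cl(H_a\cup K)$. But then $z_\gamma\in K$ by Lemma \ref{lem:H}$(a)$, and so $y\in R$, a contradiction.

Conversely, suppose $a\nind_c b$. Set $\gamma=(c,b)$ and $R=\gen{A_c,w_\gamma}\seq A_b$. By Lemma \ref{lem:H}$(b)$, we have $z_\gamma\notin R$, and so $R_{w_\gamma}=\{o(w_\gamma)\}$. By quantifier elimination, any sequence in the fiber of $\M$ over $w_\gamma$ that is indiscernible in the sense of $T_0$ is $R$-indiscernible. Since $p_0$ forks over $\emptyset$, it follows that $y_\gamma\ntrt{f}_R R$. But $y_\gamma=g(w_\gamma,f([a],w_\gamma))\in\dcl(A_aR)$, so $A_a\ntrt{f}_R R$. By base monotonicity, $A_a\ntrt{f}_{A_c}A_b$.
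\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fact \ref{fact:sound} gives $(iii)\Rightarrow(i)$, and $(i)\Rightarrow(ii)$ is trivial. If $\Lambda$ fails in some independence semilattice, then it fails in $T^*$ by Theorem \ref{thm:Tstar}. This gives $(ii)\Rightarrow(iii)$. For $\trt{da}$, use Theorem \ref{thm:Tf} and Fact \ref{fact:Tf} instead.
\end{proof}

\begin{corollary}
It is decidable whether a law holds for $\trt{f}$ in every theory, and likewise for $\trt{da}$.
\end{corollary}
\begin{proof}
The axioms are universal, and a semilattice with $n$ generators has fewer than $2^n$ elements. So there are only finitely many structures to check.
\end{proof}

\begin{remark}
The representation theorems apply to infinite semilattices. For example, the entire forking relation on the subsets of any structure is reproduced inside a model of $T^*$.
\end{remark}

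\section{Two Further Laws}\label{sec:new}

Throughout this section, $T$ is an arbitrary complete theory.

\subsection{Dividing and invariant intermediate sets}\label{sec:d}

It is shown in \cite{CK} that $A\trt{d}_C B$ need not imply $A\trt{a}_E B$ for all $C\seq E\seq\acl(BC)$. The implication is valid when $E\seq BC$, by base monotonicity. It is also valid in the following wider situation.

\begin{proposition}\label{prop:inv}
Suppose $A\trt{d}_C B$ and $C\seq E\seq\acl(BC)$. If $E$ is setwise invariant under $\Aut(\M/BC)$, then $A\trt{a}_E B$.
\end{proposition}
\begin{proof}
Work in $T^{\eq}$. Let $E'$ be the set of codes for the orbits of elements of $E$ under $\Aut(\M/BC)$. These orbits are finite subsets of $E$. So $E'\seq\dcl^{\eq}(BC)$ and $\acl^{\eq}(E')=\acl^{\eq}(E)$. Adding definable elements on the right does not affect dividing, so $A\trt{d}_C BE'$. Therefore $A\trt{d}_{CE'}B$, and hence $A\trt{a}_{CE'}B$. Now intersect with the home sort.
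\end{proof}

Invariance is not part of the language of laws, but it can be forced by independence.

\begin{corollary}\label{cor:dlaw}
Suppose $e\in\acl(Cb_1)\cap\acl(Cb_2)$, $b_1\trt{d}_{Ce}b_2$, and $a\trt{d}_C b_1b_2b_3$. If $e'\in\acl(Caeb_3)\cap\acl(Cb_1b_2b_3)$, then $e'\in\acl(Ceb_3)$.
\end{corollary}
\begin{proof}
The first two hypotheses give $\acl(Ce)=\acl(Cb_1)\cap\acl(Cb_2)$. So $E=\acl(Ceb_3)$ is invariant over $Cb_1b_2b_3$, and Proposition \ref{prop:inv} applies.
\end{proof}

\begin{example}
Like $\trt{d}$, the relation $\trt{m}$ satisfies monotonicity and base monotonicity (for literal subsets), normality, left transitivity, and existence. It implies $\trt{a}$, it allows $A$ to be replaced by $\acl(AC)$, and independence over $\acl(C)$ implies independence over $C$. However, Corollary \ref{cor:dlaw} fails for $\trt{m}$ in $T_f$, and so it does not follow from these properties. To see this, take $C=\emptyset$ and freely complete the partial algebra on $\{a,b_1,b_2,b_3,e,e',t\}$ given by
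\[
f(b_i,b_i)=e,\quad f(b_i,b_3)=e'\quad(i=1,2),\qquad f(a,e)=t,\quad f(t,b_3)=e'.
\]
Lemma \ref{lem:free} gives $b_1\trt{m}_e b_2$ and $a\trt{m}_\emptyset b_1b_2b_3$, while $e'\in\acl(aeb_3)\setminus\acl(eb_3)$.
\end{example}

\subsection{From nondividing to nonforking}\label{sec:fd}

Under the hypotheses of the next theorem, left transitivity yields only $b\trt{d}_C D$. The point is that the conclusion can be strengthened to nonforking.

\begin{theorem}\label{thm:descent}
Suppose
\[
a\trt{d}_C bD,\qquad u\trt{f}_C abD,\qquad c\in\acl(Cua)\cap\acl(Cub),\qquad b\trt{f}_{Cc}D.
\]
Then $b\trt{f}_C D$.
\end{theorem}
\begin{proof}
Suppose not. Then $\tp(b/CD)$ implies a disjunction $\bigvee_{k<n}\psi_k(x,e)$ of formulas dividing over $C$. We may assume that the tuple $e$ contains $CD$. For any set $E$, let
\[
S(E)=\{k<n:\psi_k(x,e)\text{ does not fork over }CE\}.
\]
We claim that
\[
F\trt{f}_{CE}e~\Rightarrow~S(F)\seq S(E).\tag{$\dagger$}
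\]
Indeed, if $k\in S(F)$ then $\psi_k(x,e)$ has a realization $d$ with $d\trt{f}_{CEF}e$. Left transitivity gives $d\trt{f}_{CE}e$, and so $k\in S(E)$.

Keeping $e$ fixed, replace $abcu$ by a conjugate over $CD$ for which $|S(b)|$ is least. Since $b$ satisfies one of the formulas $\psi_k(x,e)$, we may fix $k\in S(b)$.

Choose a $C$-indiscernible sequence $(e_ib_i)_{i<\omega}$ with $e_0b_0=eb$, such that $\{\psi_k(x,e_i):i<\omega\}$ is inconsistent. Let $D_i$ be the part of $e_i$ corresponding to $D$. Since $a\trt{d}_C bD$, there is $a'$ with $a'b_iD_i\equiv_C abD$ for all $i$. By Ramsey's theorem, compactness, and an automorphism, we may assume $(e_ib_i)_{i<\omega}$ is $Ca'$-indiscernible. Then $\psi_k(x,e)$ divides over $Ca'$. So after moving $acu$ over $CbD$, we may assume $k\notin S(a)$.

By extension, we can next move $cu$ over $CabD$ so that $u\trt{f}_C abe$. Then $c\trt{f}_{Ca}e$ and $c\trt{f}_{Cb}e$. By $(\dagger)$,
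\[
S(c)\seq S(a)\cap S(b)\subsetneq S(b).
\]
Finally, use extension to find $b'\equiv_{CcD}b$ with $b'\trt{f}_{Cc}e$. Then $S(b')\seq S(c)$ by $(\dagger)$, which contradicts the minimality of $|S(b)|$.
\end{proof}

\begin{corollary}
Suppose $a\trt{d}_C b$, and $\tp(b/C)$ has a global extension $q$ that forks neither over $Ca$ nor over $Cb$. Then $\tp(b/C)$ does not fork over $C$.
\end{corollary}
\begin{proof}
Repeat the previous proof with $D=\emptyset$, moving $q$ along with $a$ and $b$. Once $k\notin S(a)$, let $b'$ realize $q|Cabe$. Then $b'\equiv_C b$, and $S(b')\subsetneq S(b)$ by $(\dagger)$.
\end{proof}

\begin{example}
Define a closure operator on $\{a,b,c,u\}$ by the rules $c\in\cl(ua)$ and $c\in\cl(ub)$, and let $L$ be its lattice of closed sets. Write $A\ind^{\!\!0}_C B$ if $\cl(AE)\cap\cl(BC)=E$ for all closed $E$ with $C\seq E\seq\cl(BC)$. Write $A\ind^{\!\!1}_C B$ if, in addition, $\cl(AE)\seq\{u\}$ for every such $E\seq\{u\}$. Both relations satisfy Definition \ref{def:axioms}, and $\ind^{\!\!0}$ has existence. So $\ind^{\!\!1}$ obeys all laws of $\trt{f}$ and implies $\ind^{\!\!0}$, which obeys all laws of $\trt{d}$ by Theorem \ref{thm:Tf}. But
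\[
a\ind^{\!\!0}_\emptyset b,\qquad u\ind^{\!\!1}_\emptyset ab,\qquad b\ind^{\!\!1}_c\emptyset,\qquad b\nind^{\!\!1}_\emptyset\emptyset.
\]
So Theorem \ref{thm:descent} does not follow from the separate laws of $\trt{f}$ and $\trt{d}$, together with the implication between them.
\end{example}

\section{Tame Theories}\label{sec:tame}

\subsection{NIP theories}

Unlike $\NSOP_1$, the assumption of NIP imposes an additional law.

\begin{proposition}\label{prop:NIP}
Assume $T$ is NIP. If $a\trt{f}_C b$, $u\trt{f}_C abD$, and $c\in\acl(Cua)\cap\acl(Cub)$, then $c\trt{f}_C abD$. This law fails in $T_f$.
\end{proposition}
\begin{proof}
Recall that in an NIP theory, a global type that does not fork over a set is Lascar invariant over it \cite[Chapter 5]{Si}. A global nonforking extension of $\tp(u/CabD)$ yields a global extension $q$ of $\tp(c/CabD)$ that forks neither over $Ca$ nor over $Cb$.

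Suppose $\varphi(x,e_0)\in q$ and $(e_i)_{i<\omega}$ is $C$-indiscernible. Choose a model $N\supseteq Cb$ with $a\trt{f}_C N$, and then $a'\equiv_N a$ with $a'\trt{f}_C Ne_{<\omega}$. By Lascar invariance, $(e_i)_{i<\omega}$ is $Ca'$-indiscernible. Since $q$ is $N$-invariant, it does not fork over $Ca'$. So $\varphi(x,e_i)\in q$ for all $i$. Thus $q$ does not divide over $C$. Being global, it does not fork over $C$.

In $T_f$, take $C=\emptyset$ and $D=\{w,z\}$ in the free completion of
\[
f(u,a)=f(u,b)=c,\qquad f(a,w)=f(b,w)=f(c,w)=z.
\]
The hypotheses hold by Lemma \ref{lem:free} and Fact \ref{fact:Tf}, while $c\ntrt{a}_w z$.
\end{proof}

\subsection{Simple theories}

\begin{theorem}\label{thm:undec}
There is a stable theory $T_1$ such that, for any class of simple theories containing $T_1$, the set of laws that hold for $\trt{f}$ throughout the class is undecidable. In particular, it is not the set of consequences of finitely many laws.
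\end{theorem}

We first work in an arbitrary simple theory, over a fixed base set, and write $\ind$ for forking independence. Until the proof of the theorem, all sets are boundedly closed sets of hyperimaginaries, and juxtaposition denotes the bounded closure of the union. We use the usual forking calculus and the existence of canonical bases \cite{HKP}: for any $x$ and $P$, there is a least $g\seq P$ with $x\ind_g P$.

Fix independent $b_0,b_1,b_2,b_3$. A \textbf{link} on the edge $\{i,j\}$ is a set $g$ such that $g\ind b_i$, $g\ind b_j$, and $gb_i=gb_j=b_ib_j$. Links $g,h,k$ on the three edges of a triple form a \textbf{triangle} if $k\seq gh$.

\begin{lemma}\label{lem:links}$~$
\begin{enumerate}[$(a)$]
\item Let $P$ be the join of links on the edges of a tree with vertex set $I$. Then for all $i\in I$, we have $P\ind b_i$ and $Pb_i=b_I$, where $b_I$ is the join of $(b_j)_{j\in I}$.
\item The definition of a triangle is symmetric, and any two sides determine the third.
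\item Suppose links are given on five of the six edges, and the two triples they cover are triangles. Then there is a link on the sixth edge making the other two triples into triangles.
\end{enumerate}
\end{lemma}
\begin{proof}
$(a)$ Build the tree from $i$, one leaf at a time. Let $g$ link $k\in I$ to $j\notin I$. Then $g\ind_{b_k}b_I$ and $g\ind b_k$, so $g\ind Pb_i$. Together with $P\ind b_i$, this gives $gP\ind b_i$. Clearly $gPb_i=b_Ib_j$.

$(b)$ Say $g,h,k$ lie on $ij$, $jl$, $il$, with $k\seq gh$. By $(a)$, $gh\ind b_i$, and so $g\ind_{kh}b_i$. Also $g\seq khb_i$ by $(a)$. Hence $g\seq kh$, and similarly $h\seq kg$. Moreover, $gh\ind_k b_i$ and $kb_i=b_ib_l$, so $k=gh\cap b_ib_l$.

$(c)$ Call the links $g_{ij}$, and say the missing edge is $\{2,3\}$. The set $P=g_{01}g_{02}g_{03}$ contains all five links. By $(a)$, it is independent from $b_2$ and from $b_3$. For $i<2$, set $Q_i=g_{i2}g_{i3}$. Then $P\ind_{Q_i}b_2$ and $b_3\seq Q_ib_2$, so $b_2b_3\ind_{Q_i}P$. Let $g\seq P$ be least with $b_2b_3\ind_g P$. Then
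\[
g\seq Q_0\cap Q_1\seq b_0b_2b_3\cap b_1b_2b_3=b_2b_3.
\]
Since $g\seq P$, we have $g\ind b_2$ and $g\ind b_3$. Since $b_3\ind_{gb_2}P$ and $b_3\seq Pb_2$, we have $b_3\seq gb_2$. Similarly $b_2\seq gb_3$. So $g$ is a link, and it lies in both $Q_0$ and $Q_1$.
\end{proof}

Given links $g$ and $h$ on adjacent edges, let $g*h$ denote the third side of their triangle, if there is one. Now fix links $\varepsilon_{ij}=\varepsilon_{ji}$ on all six edges, such that all four triples are triangles. A link $g$ on $\{i,j\}$ \emph{extends at $j$} if $g*\varepsilon_{jl}$ exists for some $l\notin\{i,j\}$. By Lemma \ref{lem:links}$(c)$, it then exists for both such $l$. Call $g$ \textbf{good} if it extends at both endpoints. Note that each $\varepsilon_{ij}$ is good.

\begin{lemma}\label{lem:good}
Let $i,j,l,m$ be distinct, and let $g,h,k$ be good links on $ij$, $jl$, $lm$. Then $g*h$ exists and is good. Moreover, $(g*h)*h=g$ and $(g*h)*k=g*(h*k)$.
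\end{lemma}
\begin{proof}
We use Lemma \ref{lem:links}$(c)$ three times. Applying it to the triangles given by $g*\varepsilon_{jm}$ and $h*\varepsilon_{jm}$ shows that $g*h$ exists. Applying it to the triangles given by $g*h$ and $h*\varepsilon_{lm}$ shows that $g*h$ extends at $l$. By symmetry, it also extends at $i$. Applying it to the triangles given by $g*h$ and $h*k$ yields associativity. The equation $(g*h)*h=g$ follows from Lemma \ref{lem:links}$(b)$.
\end{proof}

For $j\in\{1,2,3\}$, let $\Omega_j$ be the set of good links on $\{0,j\}$. By Lemma \ref{lem:good}, a good link $h$ on $\{j,l\}\seq\{1,2,3\}$ induces a bijection $g\mapsto g*h$ from $\Omega_j$ to $\Omega_l$, and $*$ corresponds to composition. So the links $\varepsilon_{jl}$ coherently identify $\Omega_1,\Omega_2,\Omega_3$ with a single set $\Omega$. We write $\rho_{jl}(h)$ for the resulting permutation of $\Omega$, acting on the right. Then $\rho_{jl}(\varepsilon_{jl})$ is the identity. Also $\rho_{jl}(h)$ determines $h$, since $h=\varepsilon_{0j}*(\varepsilon_{0j}*h)$.

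\begin{proof}[Proof of Theorem \ref{thm:undec}]
Fix a finitely presented group $\Gamma$ with unsolvable word problem. Let $F$ be the free left $\mathbb Z[\Gamma]$-module of rank $\aleph_0$, and let $T_1$ be its theory. Like any complete theory of modules, $T_1$ is stable \cite{Pr}.

Given a word $w$, we can effectively add generators so as to present $\Gamma$ by a finite set $S$ and finitely many relations of the form $st=u$. We arrange that $S$ contains $w$ and a symbol $e$, and that the relations include $se=s$ and $es=s$ for all $s\in S$.

The law $\Lambda_w$ has variables $C$, $b_0,\ldots,b_3$, and $s_{ij}$ for $s\in S$ and distinct $i,j\leq 3$. Its hypotheses are the following, with all independence and algebraic closure taken over $C$.
\begin{enumerate}[$(i)$]
\item The $b_i$ are independent, and each $s_{ij}$ is a link on $\{i,j\}$.
\item $e_{ij}$ and $e_{ji}$ are interalgebraic.
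\item $u_{il}\seq\acl(s_{ij}t_{jl})$ for each relation $st=u$ and all distinct $i,j,l$.
\end{enumerate}
Its conclusion is $w_{12}\seq\acl(Ce_{12})$. Note that the conditions defining a link are expressible by a law, since a real element is bounded over a real set exactly when it is algebraic over it. We show that $\Lambda_w$ holds in every simple theory if $w=1$ in $\Gamma$, and fails in $T_1$ otherwise. This gives undecidability. The last sentence of the theorem follows, because the consequences of finitely many laws can be checked on finite structures of computable size.

Suppose $w=1$, and that the hypotheses hold in a simple theory. Pass to bounded closures over $C$, and set $\varepsilon_{ij}=e_{ij}$. The relations $se=s$ and $es=s$ show that each $s_{ij}$ is good. For $\{i,j,l\}=\{1,2,3\}$ and each relation $st=u$, we have
\[
\rho_{ij}(s_{ij})\rho_{jl}(t_{jl})=\rho_{il}(u_{il}).
\]
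Applying this to $se=s$ and $es=s$ shows that $\rho_{ij}(s_{ij})$ does not depend on $(i,j)$. So $s\mapsto\rho_{12}(s_{12})$ defines an action of $\Gamma$ on $\Omega$. Therefore $\rho_{12}(w_{12})$ is the identity, and $w_{12}=\varepsilon_{12}$, as desired.

Now suppose $w\neq 1$. We first note that every basis of $F$ is independent over $\emptyset$. Indeed, if $b$ is a basis element, then the span $F'$ of the others is a direct summand isomorphic to $F$, and hence an elementary submodel. The type $\tp(b/F')$ is invariant under translation by $F'$. So it is generic, and does not fork over $\emptyset$.

Let $(b_n)_{n<\omega}$ be a basis, and set $C=\emptyset$ and $s_{ij}=b_i-sb_j$. Each of $\{s_{ij},b_i\}$ and $\{s_{ij},b_j\}$ is a basis for the span of $b_i$ and $b_j$, which gives $(i)$. We have $e_{ij}=-e_{ji}$, which gives $(ii)$. If $st=u$ then $u_{il}=s_{ij}+s\,t_{jl}$, which gives $(iii)$. Finally, for each $n\geq 4$, there is an automorphism of $F$ fixing $e_{12}$ and sending $b_2$ to $b_2+b_n$. It sends $w_{12}=e_{12}+(1-w)b_2$ to $w_{12}+(1-w)b_n$. These elements are distinct, so $w_{12}\notin\acl(e_{12})$.
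\end{proof}

We close with the cases that our results leave open.

\begin{question}\label{Q}$~$
\begin{enumerate}[$(1)$]
\item Is the set of laws that hold for $\trt{d}$ in every theory decidable? What about the laws involving both $\trt{f}$ and $\trt{da}$?
\item Does the law in Proposition \ref{prop:NIP} hold in every $\mathrm{NTP}_2$ theory? It holds in simple theories, by symmetry and transitivity.
\end{enumerate}
\end{question}

\end{document}
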